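\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bH}{\mathbf H}
\newcommand{\bV}{\mathbf V}
\newcommand{\bW}{\mathbf W}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\nik}[1]{[\![#1]\!]}

\title{On the Navier--Stokes equations in a domain with roughly moving walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

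\begin{document}
\maketitle

\begin{abstract}
We study a viscous incompressible fluid in two or three dimensions that adheres to a wall with prescribed motion. The motion is only H\"older continuous in time, so the wall has no velocity. For every H\"older exponent $\alpha>\frac12$ and every finite-energy datum we construct a weak solution, locally in time, and on the whole time interval if the motion is small. In two dimensions the solution is unique and is the limit of the Leray solutions driven by smooth approximations of the motion. The exponent is optimal: continuous dependence on the motion fails for $\alpha=\frac12$.

\bigskip
MSC Classification Numbers: 35Q30, 35R37, 76D03, 76D10, 60L50.
\end{abstract}

\section{Introduction}

The Navier--Stokes system in a domain with prescribed motion has been studied since the work of Fujita and Sauer \cite{FS}. We refer to \cite{IW,Bo,MT,Ne} for the classical theory and to \cite{ES} for a recent treatment of a moving rigid body. In this theory the wall has a velocity. One extends it into the fluid, subtracts it, and estimates the energy of the difference. In the stochastic fluid--structure models of \cite{BMM,TC} the wall also has a velocity, since the noise enters through its acceleration.

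Less regular data have been considered on walls that stay in place; see \cite{FGH,Ra} for deterministic Dirichlet data and \cite{DZ,AL} for boundary noise. The closest result is due to Agresti, Blessing and Luongo \cite{ABL}. They prove global well-posedness in a fixed two-dimensional domain when the Dirichlet datum is a fractional noise with Hurst index larger than $\frac34$. To our knowledge, no existence result is available when the position of the wall itself has infinite variation in time.

Our aim is to determine how rough the motion of a no-slip wall may be. Let $\Phi_\xi$ be a smooth family of volume-preserving deformations of a bounded domain $\Omega\subset\R^d$, $d\in\{2,3\}$, indexed by $\xi\in\R^m$. Given a path $X$ in $\R^m$, put $\Omega_t=\Phi_{X_t}(\Omega)$ and consider
\begin{equation}\label{NS}
\begin{aligned}
\partial_tu+(u\cdot\nabla)u+\nabla p&=\Delta u,\qquad \dv u=0 &&\text{in }\Omega_t,\\
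u(t,\Phi_{X_t}(x))&=\tfrac{d}{dt}\Phi_{X_t}(x) &&\text{for }x\in\partial\Omega.
\end{aligned}
\end{equation}
This covers a vessel with vibrating walls and a rigid body shaken inside a container. The path $X$ is only $\alpha$-H\"older continuous. For example, it may be a fractional Brownian motion with Hurst index larger than $\alpha$.

Let us explain the difficulties heuristically. By incompressibility, a displacement of the wall is felt at once in the whole fluid. Hence $u$ contains a potential flow $P$ proportional to $\dot X$, and $u$ is a distribution in time even far from the wall. The difference $U=u-P$ formally solves
\begin{equation}\label{Ueq}
\partial_tU+(P\cdot\nabla)U+(U\cdot\nabla)P+(U\cdot\nabla)U+\nabla q=\Delta U.
\end{equation}
Thus $P$ transports and stretches $U$, and the stretching term changes the energy through an integral against $dX$. Equations with rough terms of this type were studied on the torus in \cite{HLN2}. In addition, $P$ slips along the wall, and viscosity corrects the slip in a Stokes layer. The component of $X$ with period $\varepsilon^2$ creates a layer of thickness $\varepsilon$ and velocity $\varepsilon^{2\alpha-2}$. So $U$ grows like $y^{2\alpha-2}$ at distance $y$ from the wall, which is not square integrable for $\alpha\le\frac34$. The Reynolds number of the layer is $\varepsilon^{2\alpha-1}$, which suggests that the threshold is $\alpha=\frac12$.

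In this paper we prove that this is the threshold. For $\alpha>\frac12$ we construct weak solutions in two and three dimensions (Theorem \ref{thm:ex}). In two dimensions they are unique (Theorem \ref{thm:un}) and depend continuously on $X$ (Corollary \ref{cor:st}), so they are the limits of classical solutions. For $\alpha=\frac12$ continuous dependence is false (Theorem \ref{thm:sh}). The solutions exist on a time interval determined by the size of the data. We do not obtain global existence for large rough motions; see Remark \ref{rem:glob}.

Our approach is to pull $U$ back, as a one-form, by the flow of $P$. This fixes the domain and removes $\dot X$ from \eqref{Ueq}, at the price of a metric that is H\"older continuous in time. We then build the wall layer as a one-form modulo exact forms, in the manner of the impulse formulation \cite{Os}, so that the metric is never differentiated in time. The layer acts on the finite-energy remainder through terms controlled by Hardy's inequality, as in \cite{Ma}. The work done by the wall on the remainder is estimated by a sewing argument, after exchanging space regularity for time regularity. This principle comes from the theory of unbounded rough drivers \cite{BG,DGHT}, and was combined with Galerkin approximations of the Navier--Stokes system in \cite{HLN1}. The counterexample rests on the Stokes drift of an oscillating flow \cite{CL,Ri}, which is the L\'evy area of rough path theory \cite{Ly}.

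Section \ref{s:frame} contains the notion of solution and the main results. The a priori estimates are derived in Section \ref{s:apriori}, and the main results are proved in Section \ref{s:proofs}. Two auxiliary estimates are given in the appendix.

\section{Mathematical framework and main results}\label{s:frame}

\subsection{Notation and definitions}

Let $\Omega\subset\R^d$ be bounded and connected, with smooth boundary $\Gamma$, and let $y(x)=\operatorname{dist}(x,\Gamma)$. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ and $[\,\cdot\,]_\alpha$ for H\"older seminorms in time. Repeated indices are summed. Put
\[
\cV=\{\phi\in C^\infty(\overline\Omega;\R^d):\ \dv\phi=0,\ \phi|_\Gamma=0\},
\]
and let $\bH$ and $\bV$ be its closures in $L^2$ and $H^1$. The space $\bV$ is normed by $\|\nabla\cdot\|$. It consists of all divergence-free fields in $H^1_0$, and the compactly supported elements of $\cV$ are dense in it. The inequalities of Hardy and H\"older give
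\begin{equation}\label{hardy}
\|y^{-\gamma}v\|\lesssim\|\nabla v\|^\gamma\|v\|^{1-\gamma},\qquad v\in\bV,\quad 0\le\gamma\le1.
\end{equation}

Let $O\subset\R^m$ be an open neighbourhood of $0$ and let $\Phi\in C^\infty(O\times\overline\Omega;\R^d)$. We assume that each $\Phi_\xi=\Phi(\xi,\cdot)$ is an embedding with $\det D\Phi_\xi=1$, and that $\Phi_0$ is the identity. For a rigid body in a container, $\xi$ describes the displacement of the body, and $\Phi_\xi$ is the time-one flow of a divergence-free cut-off of the corresponding rigid velocity field.

We fix $\alpha\in(\frac12,1)$, $T>0$, $\varrho_0>0$ and a compact set $K\subset O$, and we put
\[
\beta=2-2\alpha\in(0,1).
\]
A path is called \emph{admissible} if $X\in C^\alpha([0,T];K)$, $X_0=0$ and $[X]_\alpha\le\varrho$, where $\varrho\le\varrho_0$. Constants may depend on $\Omega,\Phi,\alpha,T,\varrho_0,K$ and on the order of the derivatives involved. They do not depend on $X$ or $\varrho$.

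\subsection{The potential flow}

The fields $W_k=(\partial_{\xi_k}\Phi_\xi)\circ\Phi_\xi^{-1}$ are divergence-free on $\Phi_\xi(\Omega)$. Let $\pi_k(\xi,\cdot)$ be the harmonic function on $\Phi_\xi(\Omega)$ with mean zero and $\partial_n\pi_k=W_k\cdot n$. Elliptic regularity with parameters shows that
\[
\sigma_k(\xi,\cdot)=(D\Phi_\xi)^{-1}\big[(\nabla\pi_k-W_k)\circ\Phi_\xi\big]
\]
is smooth on $O\times\overline\Omega$. It is divergence-free and tangent to $\Gamma$.

We use the following facts from Young's theory \cite{Yo}, \cite[Chapters 6, 10, 11]{FV}. The integral of one $\alpha$-H\"older path against another is well defined, and it is a continuous bilinear map into $C^\alpha$. The equation
\[
d\eta_t=\sigma_k(X_t,\eta_t)\,dX^k_t,\qquad\eta_0=\mathrm{id},
\]
generates smooth diffeomorphisms. For every $N$, the path $\eta$ belongs to $C^\alpha([0,T];C^N)$, has seminorm $\lesssim\varrho$, and depends continuously on $X\in C^\alpha$. By smooth approximation, $\eta_t$ preserves $\overline\Omega$ and its volume element. Set
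\[
\Psi_t=\Phi_{X_t}\circ\eta_t,\qquad g_t=(D\Psi_t)^TD\Psi_t.
\]
If $X$ is smooth, $\Psi$ is the flow of the potential field $P=\dot X^k\nabla\pi_k(X,\cdot)$. The metric $g_t$ has volume element $dx$, it is uniformly equivalent to $g_0=I$, and $[g]_{\alpha;C^N}\lesssim\varrho$.

For a vector field $w$ on $\Omega$ we write $gw$ for the associated one-form. The restriction of a one-form to $T\Gamma$ is denoted by $j^*$. The accumulated slip of the wall relative to the potential flow is the Young integral
\[
h_t=\int_0^tj^*\Psi_s^*\big[(W_k-\nabla\pi_k)(X_s,\cdot)\cdot dx\big]\,dX^k_s.
\]
It is a path of one-forms on $\Gamma$ with $[h]_{\alpha;C^N}\lesssim\varrho$. Both $g$ and $h$ depend continuously on $X$.

\subsection{Formulation of the equation}

Suppose first that $X$ and $u$ are smooth. Put
\begin{equation}\label{defw}
U=u-P,\qquad w_t=(D\Psi_t)^{-1}(U_t\circ\Psi_t).
\end{equation}
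Since $\nabla P$ is symmetric, the two terms of \eqref{Ueq} that contain $P$ form the Lie derivative of the one-form $U\cdot dx$ along $P$. Pulling back by $\Psi_t$, we find that \eqref{NS} is equivalent to
\begin{equation}\label{weq}
\begin{gathered}
\partial_t(gw)+i_wd(gw)+\delta_gd(gw)+dq=0,\qquad\dv w=0\quad\text{in }\Omega,\\
w\text{ is tangent to }\Gamma,\qquad j^*(gw)=\dot h.
\end{gathered}
\end{equation}
Here $i_w$ is the interior product, $\delta_g$ is the codifferential, and $q$ is a modified pressure. With $\nabla^g$ the Levi-Civita connection of $g_t$, define
\begin{gather*}
(v,\phi)_t=\int_\Omega g_t(v,\phi)\,dx,\qquad
\fa_t(v,\phi)=\int_\Omega\langle d(g_tv),d(g_t\phi)\rangle_{g_t}dx,\\
\fb_t(w,\phi,v)=\int_\Omega g_t(\nabla^g_w\phi,v)\,dx.
\end{gather*}
These are the usual forms on $\Omega_t$, written in the coordinates $\Psi_t$. In particular, $\fa_t$ is uniformly coercive on $\bV$, and $\fb_t(w,\phi,v)=-\fb_t(w,v,\phi)$ for $w,\phi,v\in\bV$.

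For $\phi\in\cV$ put $L_t\phi=\delta_gd(g_t\phi)$. Green's formula gives, for $w\in H^1$,
\begin{equation}\label{green}
\fa_t(w,\phi)=\int_\Omega(L_t\phi)(w)\,dx+\langle j^*(g_tw),\tau_t\phi\rangle,
\end{equation}
where $\langle k,\tau_t\phi\rangle=\int_\Gamma\langle k,j^*i_nd(g_t\phi)\rangle_{g_t}dS_{g_t}$ and $n$ is the outer unit normal for $g_t$. Testing \eqref{weq} against $\phi$, we therefore obtain $\cE_t(w;\phi)=(w_0,\phi)_0$, where
\begin{equation}\label{defE}
\cE_t(w;\phi)=(w_t,\phi)_t-\int_0^t\Big(\fb_s(w_s,\phi,w_s)-\int_\Omega(L_s\phi)(w_s)\,dx\Big)ds+\int_0^t\langle dh_s,\tau_s\phi\rangle.
\end{equation}
The last term is a Young integral. Thus \eqref{defE} contains no derivative of $X$, and we can use it for H\"older paths. The singular part of the solution is described by the following proposition, which is proved in Section \ref{s:layer}.

\begin{proposition}[The wall layer]\label{prop:Z}
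To each admissible $X$ one can associate a time-dependent divergence-free field $Z$, defined independently of $\alpha$, such that $Z_0=0$ and the following hold.
\begin{enumerate}[(i)]
\item $|Z|\lesssim\varrho y^{-\beta}$ in $\Omega$, and $|Z\cdot\nabla y|\lesssim\varrho y^{1-\beta}$ near $\Gamma$.
\item There are $f\in L^\infty(0,T;\bV')$ and $Y\in C^\alpha([0,T];L^2)$ with $Y_0=0$ and $\|f\|_{L^\infty\bV'}+[Y]_\alpha\lesssim\varrho$ such that
\[
\cE_t(Z;\phi)=\int_0^t\langle f_s,\phi\rangle\,ds+\langle Y_t,\phi\rangle,\qquad\phi\in\cV.
\]
\item If $X$ is smooth, then $Z$ is bounded, belongs to $L^2(0,T;H^1)$, and satisfies the boundary conditions in \eqref{weq}.
\item If admissible paths $X^n$ converge to $X$ in $C^\alpha$, then $Z^n\to Z$ pointwise.
\end{enumerate}
\end{proposition}

By (i), $|\nabla^g_Z\phi|\lesssim y^{1-\beta}$ for $\phi\in\cV$. Since $y^{1-2\beta}$ is integrable, this and \eqref{hardy} show that all terms of \eqref{defE} are finite for $w=Z+v$ with $v\in L^\infty\bH\cap L^2\bV$.

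\begin{definition}\label{def:sol}
Let $w_0\in\bH$ and $T'\le T$. A \emph{solution} of \eqref{NS} on $[0,T']$ is a field $w=Z+v$, where $v\in L^\infty(0,T';\bH)\cap L^2(0,T';\bV)$ is weakly continuous in $\bH$, such that
\[
\cE_t(w;\phi)=(w_0,\phi)_0\qquad\text{for all }t\le T',\ \phi\in\cV.
\]
\end{definition}

\begin{remark}
For smooth $X$, property (iii) and \eqref{green} show that this is the usual notion of a finite-energy weak solution. In general, \eqref{defw} determines $U$ from $w$. The velocity is $u=U+P$, where $P$ is locally the time derivative of the Young integral $\int\nabla\pi_k(X_s,x)\,dX^k_s$.
\end{remark}

\subsection{Main results}

For an interval $I$ we write
\[
Q(v;I)=\|v\|^2_{L^\infty(I;L^2)}+\int_I\|\nabla v_t\|^2dt.
\]

\begin{theorem}\label{thm:ex}
Let $d\in\{2,3\}$ and $\alpha>\frac12$. There are $c,C>0$ with the following property. Let $X$ be admissible, let $w_0\in\bH$ with $\|w_0\|\le M$, and let $T_*\le T$ satisfy
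\begin{equation}\label{Tstar}
\varrho\,T_*^{\alpha-\frac12}(1+M)^{\frac52}\le c.
\end{equation}
Then there is a solution $w=Z+v$ on $[0,T_*]$, and
\begin{equation}\label{Qbound}
Q(v;[0,T_*])\le C(1+M)^2.
\end{equation}
In particular, for every $M$ one can take $T_*=T$ if $\varrho$ is small enough.
\end{theorem}

\begin{theorem}\label{thm:un}
If $d=2$, then for each admissible $X$ and each $w_0\in\bH$ there is at most one solution on any interval $[0,T']$.
\end{theorem}

\begin{corollary}\label{cor:st}
Let admissible paths $X^n$ converge to $X$ in $C^\alpha$, and let $w^n_0\to w_0$ in $\bH$. Assume that $\|w_0^n\|\le M$ and that \eqref{Tstar} holds. Let $w^n$ be solutions on $[0,T_*]$ that satisfy \eqref{Qbound}. Then a subsequence converges in $L^2((0,T_*)\times\Omega;\,y\,dx\,dt)$ to a solution with data $(X,w_0)$. If $d=2$, the whole sequence converges.
\end{corollary}

The mollifications of an $\alpha$-H\"older path converge in $C^{\alpha'}$ for every $\alpha'<\alpha$. Applying the corollary with $\alpha'\in(\frac12,\alpha)$, we see that in two dimensions $w$ is the limit of the Leray solutions driven by the mollified motions. In particular, $w$ does not depend on any choice made in the construction of $Z$. The last theorem shows that the restriction $\alpha>\frac12$ cannot be removed.

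\begin{theorem}\label{thm:sh}
Let $\Omega$ be the unit disc and $\Phi_\xi=\exp(\xi_1A_1+\xi_2A_2)$, where
\[
A_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad A_2=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
There are smooth paths $X^n\to0$ in $C^{1/2}([0,T];\R^2)$ with the following property. Let $w_0\in\cV$ have non-radial vorticity. Let $U^n$ and $U^0$ correspond, through \eqref{defw}, to the Leray solutions with data $(X^n,w_0)$ and $(0,w_0)$. Then for no $T'>0$ does a subsequence of $U^n$ converge to $U^0$ in $L^2_{\mathrm{loc}}((0,T')\times\Omega)$.
\end{theorem}

\begin{remark}\label{rem:glob}
The restriction \eqref{Tstar} comes from the work $\int dg_t(v_t,v_t)$ done by the wall. A larger flow oscillates faster in time and can resonate with higher frequencies of $X$, so our bound for this work is superquadratic in $v$. We do not know whether the energy can become infinite in finite time.
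\end{remark}

\section{A priori estimates}\label{s:apriori}

\subsection{Layers and their projections}

Choose $y_0>0$ such that $(x',y)\in\Gamma\times[0,3y_0]$ are smooth normal coordinates for the Euclidean metric. Then $dx=J\,dx'dy$ with $J$ smooth, positive and independent of time. The indices $i,j$ refer to local coordinates on $\Gamma$, and $D$ stands for any derivative in $x'$. We write
\[
F=O(y^\gamma)\qquad\text{if}\qquad|D^NF|\le C_N\,\varrho\,y^\gamma\quad\text{on }[0,T]\times\Gamma\times(0,2y_0]\text{ for every }N.
\]
A \emph{layer} is a one-form $\zeta=\zeta_i\,dx^i$, with no $dy$ component, that is supported in $\{y\le y_0\}$. We use the seminorms
\[
|\zeta|_N=\sup_{0\le y\le y_0}\Big\|\int_y^{y_0}\zeta(\cdot,y')\,dy'\Big\|_{C^N(\Gamma)}.
\]
Integration by parts in $y$ shows that they are stable under multiplication by smooth functions.

The first lemma defines the Helmholtz projection of a layer that need not be square integrable.

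\begin{lemma}\label{lem:proj}
Let $\zeta=O(y^{-\gamma})$ be a layer, $0\le\gamma<1$. At each time there is a function $\theta$ such that $\Pi_t\zeta:=g_t^{-1}(\zeta+d\theta)$ is divergence-free and tangent to $\Gamma$. It has the following properties.
\begin{enumerate}[(a)]
\item $(\Pi_t\zeta)^i=O(y^{-\gamma})$ and $(\Pi_t\zeta)^y=O(y^{1-\gamma})$, and $|\Pi_t\zeta|\lesssim\varrho$ for $y\ge2y_0$.
\item The one-form $B_t\zeta:=d_\Gamma(\theta|_\Gamma)$ is linear in $\zeta$. For each $N$ there is $N'$ such that
\[
\|B_t\zeta\|_{C^N}\lesssim|\zeta|_{N'},\qquad\|(B_t-B_s)\zeta\|_{C^N}\lesssim|t-s|^\alpha|\zeta|_{N'}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $g^{ij},g^{iy},g^{yy}$ for the components of $g_t^{-1}$, and put
\[
\hat g^{ij}=g^{ij}-\frac{g^{iy}g^{yj}}{g^{yy}},\qquad\theta_0(x',y)=\int_y^{y_0}\frac{g^{yj}\zeta_j}{g^{yy}}\,dy',
\]
with $\theta_0=0$ for $y\ge y_0$. All tangential derivatives of $\theta_0$ are bounded by the seminorms of $\zeta$. The field $G=g^{-1}(\zeta+d\theta_0)$ has components
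\[
G^y=g^{yj}\partial_j\theta_0,\qquad G^i=\hat g^{ij}\zeta_j+g^{ij}\partial_j\theta_0.
\]
Let $k(x',y)=\int_y^{y_0}\partial_i(J\hat g^{ij}\zeta_j)\,dy'$. For smooth $\psi$ we have
\[
-\iint J\hat g^{ij}\zeta_j\,\partial_i\psi\,dx'dy=\int_\Gamma(k\psi)|_{y=0}\,dx'+\iint k\,\partial_y\psi\,dx'dy.
\]
Hence $\psi\mapsto-\int d\psi(G)\,dx$ extends to $H^1(\Omega)$ and vanishes on constants. It is represented by coefficients whose tangential derivatives are all bounded by the seminorms of $\zeta$. Let $\theta_1\in H^1$ be the mean-zero solution of the Neumann problem
\[
\int_\Omega g^{-1}(d\theta_1,d\psi)\,dx=-\int_\Omega d\psi(G)\,dx\qquad\text{for all }\psi,
\]
and put $\theta=\theta_0+\theta_1$. Then $z=\Pi_t\zeta$ annihilates all smooth gradients.

The method of tangential difference quotients bounds every $D^N\theta_1$ in $H^1(\{y<2y_0\})$ by some $|\zeta|_{N'}$. By Sobolev embedding, every $D^N\theta$ is continuous and bounded in the same way. The function $\theta_0$ and the coefficients and data of the Neumann problem depend in a Lipschitz manner on $g_t\in C^{N'}$. Applying the same estimates to differences, we obtain (b).

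To prove (a), note that $z^y=g^{yj}\partial_j\theta+g^{yy}\partial_y\theta_1$ and its tangential derivatives are square integrable in $y$. Moreover,
\begin{equation}\label{zcomp}
z^i=\hat g^{ij}(\zeta_j+\partial_j\theta)+\frac{g^{iy}}{g^{yy}}z^y,\qquad Jz^y=-\int_0^y\partial_i(Jz^i)\,dy',
\end{equation}
where the second identity expresses that $z$ annihilates gradients. The first identity shows that $D^Nz^i$ is integrable in $y$, so $z^y=O(1)$ by the second. Using both identities once more, we get $z^i=O(y^{-\gamma})$ and then $z^y=O(y^{1-\gamma})$. For $y>y_0$ the function $\theta$ is $g_t$-harmonic, and interior estimates complete the proof.
\end{proof}

The next lemma identifies the errors that are harmless for the energy estimate. In it, $\partial_yO(y^\gamma)$ denotes the distributional $y$-derivative of a function that is $O(y^\gamma)$.

\begin{lemma}\label{lem:res}
Let $R$ be a one-form supported in $\{y\le y_0\}$ with
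\[
R_i=O(y^{-\beta})+\partial_yO(y^{1-\beta}),\qquad R_y=O(y^{-\beta-1})+\partial_yO(y^{-\beta}).
\]
Then $|\langle R_t,\phi\rangle|\lesssim\varrho\|\nabla\phi\|$ for all compactly supported $\phi\in\cV$.
\end{lemma}

\begin{proof}
Let $q$ be the primitive of $R_y$ in $y$ that vanishes for $y>y_0$. Then $q=O(y^{-\beta})$ and $\langle dq,\phi\rangle=0$. The form $R-dq$ has no $dy$ component, and its other components are $O(y^{-\beta})+\partial_yO(y^{1-\beta})$. Its pairing with $\phi$ is therefore at most a constant times
\[
\varrho\int y^{1-\beta}\big(y^{-1}|\phi|+|\nabla\phi|\big)\,dx\lesssim\varrho\|\nabla\phi\|.\qedhere
\]
\end{proof}

\subsection{Construction of the wall layer}\label{s:layer}

Put $a(t,x')=g_t^{yy}(x',0)$, and fix $\chi\in C_c^\infty([0,y_0))$ equal to $1$ near $0$. In coordinates,
\[
(\delta_gd\zeta)_\nu=-g^{\lambda\mu}\partial_\lambda(\partial_\mu\zeta_\nu-\partial_\nu\zeta_\mu)+\text{terms of first order},
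\]
where Greek indices include $y$. Hence, for a layer $\zeta$,
\begin{equation}\label{visc}
\begin{aligned}
(\delta_gd\zeta)_i&=-a\,\partial_y^2\zeta_i-\partial_y\big((g^{yy}-a)\partial_y\zeta_i\big)+\cdots,\\
(\delta_gd\zeta)_y&=\partial_y\big(g^{yj}\partial_y\zeta_j\big)+\cdots,
\end{aligned}
\end{equation}
where the omitted terms contain at most one $y$-derivative of $\zeta$. The function $g^{yy}-a$ and its tangential derivatives are bounded by a multiple of $y$. For a vector field $z$ we also have
\begin{equation}\label{conv}
(i_zd\zeta)_i=z^y\partial_y\zeta_i+z^j(\partial_j\zeta_i-\partial_i\zeta_j),\qquad(i_zd\zeta)_y=-z^j\partial_y\zeta_j.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:Z}]
\emph{Step 1: the Stokes layer.} Let $\hat\zeta^1$ be the solution of
\[
(\partial_t-a\partial_y^2)\hat\zeta^1=0,\qquad\hat\zeta^1|_{t=0}=0,\qquad\hat\zeta^1|_{y=0}=\dot h,
\]
given by Lemma \ref{lem:heat}(a). Put
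\[
\zeta^1=\chi\hat\zeta^1,\qquad Z^1=\Pi_t\zeta^1,\qquad b^1_t=B_t\zeta^1_t.
\]
By Lemmas \ref{lem:heat} and \ref{lem:proj},
\begin{equation}\label{z1}
\partial_y^l\zeta^1=O(y^{-\beta-l}),\qquad(Z^1)^i=O(y^{-\beta}),\qquad(Z^1)^y=O(y^{1-\beta}).
\end{equation}
The same lemmas give $b^1_0=0$ and $[b^1]_{\alpha-\frac12;C^N}\lesssim\varrho$. For $y>0$ consider the residual
\[
R^1=\partial_t\zeta^1+\delta_gd\zeta^1+i_{Z^1}d\zeta^1.
\]
Since $2\beta<\beta+1$, formulas \eqref{visc}--\eqref{z1} give $R^1_i=O(y^{-\beta-1})$ and $R^1_y=O(y^{-\beta-2})$. Put $q^1=-\int_y^{y_0}R^1_y\,dy'$. Then $F=R^1-dq^1$ is a layer, and $F=O(y^{-\beta-1})$.

\emph{Step 2: the corrector.} Let $\hat\zeta^2$ be the solution of
\[
(\partial_t-a\partial_y^2)\hat\zeta^2=-F,\qquad\hat\zeta^2|_{t=0}=0,\qquad\hat\zeta^2|_{y=0}=-b^1,
\]
given by Lemma \ref{lem:heat}(b). Define $\zeta^2$, $Z^2$ and $b^2$ from $\hat\zeta^2$ as in Step 1. Then
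\begin{equation}\label{z2}
\zeta^2=O(1),\qquad\partial_y\zeta^2=O(y^{-\beta}),\qquad(Z^2)^i=O(1),\qquad(Z^2)^y=O(y).
\end{equation}
Moreover, $b^2_0=0$ and $[b^2]_{\alpha;C^N}\lesssim\varrho$.

\emph{Step 3: the remaining slip.} Let $e_t$ be the tangent field on $\Gamma$ with $j^*(g_te_t)=-b^2_t$. With $J_0=J|_{y=0}$, define
\[
J\ell^i=(y\chi)'J_0e^i,\qquad J\ell^y=-y\chi\,\partial_i(J_0e^i).
\]
The field $\ell$ is divergence-free and equals $e$ on $\Gamma$. It satisfies $\ell_0=0$, $[\ell]_{\alpha;C^N}\lesssim\varrho$ and $\ell^y=O(y)$. We set
\[
Z=Z^1+Z^2+\ell,\qquad Y=g\ell.
\]
Property (i) and the bound for $Y$ follow.

To verify (iv), let $X^n\to X$. The integrands in the formulas of Lemma \ref{lem:heat} converge pointwise and are uniformly dominated. Thus the first layers and their derivatives converge for $y>0$, and they converge in every $|\cdot|_N$. The Lipschitz dependence in the proof of Lemma \ref{lem:proj}, together with \eqref{zcomp}, gives the convergence of $Z^1$, $b^1$ and $F$. The same argument then applies to $Z^2$, $b^2$ and $\ell$.

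\emph{Step 4: smooth paths.} Let $X$ be smooth. By Lemma \ref{lem:heat}(a), $\zeta^1$ is bounded with its tangential derivatives and belongs to $L^2H^1$. The same holds for $\zeta^2$, because \eqref{z2} is now valid for some $\beta<\frac12$. On such layers $\Pi_t$ is the Helmholtz projection of $\Omega_t$ in the coordinates $\Psi_t$, which is bounded on $H^1$. Together with Lemma \ref{lem:proj} for $\gamma=0$, this shows that $Z$ is bounded and belongs to $L^2H^1$. It is tangent to $\Gamma$, and
\[
j^*(gZ)=(\dot h+b^1)+(-b^1+b^2)-b^2=\dot h.
\]
This proves (iii).

Modulo exact forms, $gZ=\zeta^1+\zeta^2+Y$. Hence, modulo exact forms,
\[
\partial_t(gZ)+\delta_gd(gZ)+i_Zd(gZ)=\partial_tY+R+\big(\delta_gdY+i_ZdY\big),
\]
where
\[
R=\big(F+\partial_t\zeta^2+\delta_gd\zeta^2\big)+i_{Z^1}d\zeta^2+i_{Z^2+\ell}\,d(\zeta^1+\zeta^2).
\]
We check that $R$ satisfies the assumptions of Lemma \ref{lem:res}, with the original exponent $\beta$.
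\begin{itemize}
\item We have $F+(\partial_t-a\partial_y^2)\zeta^2=O(1)$, since this form only contains terms created by the cut-off. By \eqref{visc} and \eqref{z2}, the first bracket has tangential components $O(y^{-\beta})+\partial_yO(y^{1-\beta})$ and normal component $O(y^{-\beta})+\partial_yO(y^{-\beta})$.
\item By \eqref{conv}, the second term has tangential components $O(y^{1-2\beta})+O(y^{-\beta})=O(y^{-\beta})$ and normal component $O(y^{-2\beta})=O(y^{-\beta-1})$.
\item The third term has tangential components $O(y^{-\beta})$ and normal component $O(y^{-\beta-1})$.
\end{itemize}
Finally, $|\delta_gdY+i_ZdY|\lesssim\varrho y^{-\beta}$, so this form is bounded in $\bV'$ by \eqref{hardy}. We have thus found $f$ with $\|f\|_{L^\infty\bV'}\lesssim\varrho$ such that
\[
(Z_t,\phi)_t+\int_0^t\big(\fa_s(Z_s,\phi)-\fb_s(Z_s,\phi,Z_s)\big)\,ds=\int_0^t\langle f_s,\phi\rangle\,ds+\langle Y_t,\phi\rangle
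\]
for compactly supported $\phi\in\cV$. By (iii) and density, this holds for all $\phi\in\cV$. Formula \eqref{green} now gives (ii).

\emph{Step 5: H\"older paths.} Choose smooth $X^n$ with $X^n_0=0$ and $[X^n]_\alpha\le\varrho$ that converge to $X$ in $C^{\alpha'}$, where $\frac12<\alpha'<\alpha$. We may enlarge $K$ slightly so that they are admissible. By (i), by (iv) for the exponent $\alpha'$, and by the continuity of Young's integral, the left-hand sides in (ii) converge. Also $Y^n\to Y$, and a subsequence of $f^n$ converges weakly-$*$ in $L^\infty\bV'$. Hence (ii) holds for $X$.
\end{proof}

\subsection{The energy of the remainder}

Subtracting Proposition \ref{prop:Z}(ii) from Definition \ref{def:sol} and using \eqref{green}, we see that $w=Z+v$ is a solution if and only if
\begin{equation}\label{veq}
(v_t,\phi)_t+\langle Y_t,\phi\rangle=(w_0,\phi)_0+\int_0^t\langle\cF_s(v_s),\phi\rangle\,ds,\qquad\phi\in\cV,
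\end{equation}
where
\[
\langle\cF_t(v),\phi\rangle=-\fa_t(v,\phi)+\fb_t(v,\phi,v)+\fb_t(Z_t,\phi,v)+\fb_t(v,\phi,Z_t)-\langle f_t,\phi\rangle.
\]
By \eqref{hardy} and Proposition \ref{prop:Z}(i),
\begin{equation}\label{Zterms}
|\fb_t(Z_t,\phi,v)|+|\fb_t(v,\phi,Z_t)|\lesssim\varrho\,\|\nabla\phi\|\,\|\nabla v\|^\beta\|v\|^{1-\beta}.
\end{equation}
Since $\bV\subset L^4$, $\fb_t(v,v,v)=0$ and $\beta<1$, it follows that
\begin{equation}\label{Fbounds}
\|\cF_t(v)\|_{\bV'}\lesssim1+\|\nabla v\|^2,\qquad
\langle\cF_t(v),v\rangle\le-c\|\nabla v\|^2+C\varrho(1+\|v\|^2).
\end{equation}
In particular, \eqref{veq} extends to all $\phi\in\bV$.

Neither $g$ nor $Y$ is differentiable, so we cannot test \eqref{veq} against $v$ directly. We first show that $v$ has half a derivative in time in an $L^1$ sense. For a function $F$ on an interval $I$ with values in a Banach space, put
\[
\nik F=\sup_{\varepsilon>0}\ \varepsilon^{-\frac12}\int_{I\cap(I-\varepsilon)}|F_{r+\varepsilon}-F_r|\,dr.
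\]
For $v$ this seminorm is taken with values in $L^2$. We set $g_t=g_0$ for $t<0$.

\begin{lemma}\label{lem:energy}
Let $\bW$ be a closed subspace of $\bV$, and let $I\subset[-T,T]$ be an interval of length $L$. Let $v\in L^\infty(I;\bH)\cap L^2(I;\bW)$, $Y\in C^\alpha(I;L^2)$ and $\cF\in L^1(I;\bW')$. Assume that, for every $\phi\in\bW$, the function $(v_t,\phi)_t+\langle Y_t,\phi\rangle$ is a primitive of $\langle\cF_t,\phi\rangle$. Put $S=\|v\|_{L^\infty(I;L^2)}$. Then
\begin{equation}\label{nik}
\nik v\lesssim\Big(\int_I\|\nabla v\|\,dt\int_I\|\cF\|_{\bW'}\,dt\Big)^{\frac12}+S+[Y]_\alpha.
\end{equation}
If moreover $\cF\in L^2(I;\bW')$, then for all Lebesgue points $s<t$ of $r\mapsto(v_r,v_r)_r$,
\begin{equation}\label{energy}
(v_t,v_t)_t-(v_s,v_s)_s\le2\int_s^t\langle\cF_r,v_r\rangle\,dr+CL^{\alpha-\frac12}\big(\varrho S+[Y]_\alpha\big)\big(S+\nik v\big).
\end{equation}
If $v$ is continuous in $L^2$, this holds for all $s<t$ in $I$.
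\end{lemma}

\begin{proof}
For a function $F$ of time write $\delta F_r=F_{r+\varepsilon}-F_r$. For $\phi\in\bW$ we have
\begin{equation}\label{incr}
(v_{r+\varepsilon},\phi)_{r+\varepsilon}-(v_r,\phi)_r+\langle\delta Y_r,\phi\rangle=\int_r^{r+\varepsilon}\langle\cF,\phi\rangle.
\end{equation}
The choice $\phi=\delta v_r$ gives, for almost every $r$,
\[
\|\delta v_r\|^2\lesssim\|\nabla\delta v_r\|\int_r^{r+\varepsilon}\|\cF\|_{\bW'}+\varepsilon^\alpha(S+[Y]_\alpha)\|\delta v_r\|.
\]
Therefore
\[
\|\delta v_r\|\lesssim\Big(\|\nabla\delta v_r\|\int_r^{r+\varepsilon}\|\cF\|_{\bW'}\Big)^{\frac12}+\varepsilon^\alpha(S+[Y]_\alpha).
\]
Integrating in $r$ and using the Cauchy--Schwarz inequality, we obtain \eqref{nik}.

Next choose $\phi=v_r+v_{r+\varepsilon}$ in \eqref{incr}. The left-hand side becomes
\[
(v_{r+\varepsilon},v_{r+\varepsilon})_{r+\varepsilon}-(v_r,v_r)_r+\int_\Omega\delta g_r(v_r,v_{r+\varepsilon})\,dx+\langle\delta Y_r,v_r+v_{r+\varepsilon}\rangle.
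\]
Divide by $\varepsilon$ and integrate over $r\in[s,t-\varepsilon]$. As $\varepsilon\to0$, the first two terms give the left-hand side of \eqref{energy}. The right-hand side of \eqref{incr} gives $2\int_s^t\langle\cF,v\rangle$, because both factors are square integrable in time.

It remains to bound the last two terms uniformly in $\varepsilon$. The quotient $\delta g_r/\varepsilon$ is the derivative of $A_r=\varepsilon^{-1}\int_r^{r+\varepsilon}g$, and $[A]_{\alpha;L^\infty}\lesssim\varrho$. The function $F_r=v_r\otimes v_{r+\varepsilon}$, with values in $L^1(\Omega)$, satisfies $\|F\|_\infty\le S^2$ and $\nik F\le2S\nik v$. By Lemma \ref{lem:sew}, the term containing $g$ is at most $CL^{\alpha-\frac12}\varrho S(S+\nik v)$. The same lemma bounds the term containing $Y$ by $CL^{\alpha-\frac12}[Y]_\alpha(S+\nik v)$.
\end{proof}

\section{Proof of the main results}\label{s:proofs}

We use the following form of Simon's compactness theorem \cite[Theorem 3]{Si}. A family that is bounded in $L^1(I;\bV)$, and whose time translates converge in $L^1(I;\bH)$ uniformly over the family, is relatively compact in $L^1(I;\bH)$. Consequently, a sequence on which $Q(\cdot\,;I)$ and $\nik{\,\cdot\,}$ are bounded is relatively compact in $L^2(I;\bH)$.

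\subsection{Existence, proof of Theorem \ref{thm:ex}}

Let $\bV_n\subset\cV$ be the span of the first $n$ Stokes eigenfunctions of $\Omega$. We seek $v^n:[0,T_*]\to\bV_n$ satisfying \eqref{veq} for all $\phi\in\bV_n$. Take as unknown the functional
\[
\Lambda_t=(v^n_t,\cdot)_t+\langle Y_t,\cdot\rangle\in\bV_n'.
\]
Then $v^n_t$ is an affine function of $\Lambda_t$ with coefficients continuous in $t$. The equation $\dot\Lambda=\cF_t(v^n)$ is an ordinary differential equation that is bounded and measurable in $t$ and locally Lipschitz in $\Lambda$. It has a maximal solution, and $v^n$ is continuous with $\|v^n_0\|\le M$.

Put $Q_t=Q(v^n;[0,t])$. By \eqref{Fbounds} and \eqref{nik}, on the interval $[0,t]$ we have
\begin{equation}\label{nikn}
\nik{v^n}\lesssim Q_t^{\frac14}(1+Q_t)^{\frac12}+Q_t^{\frac12}+\varrho\lesssim(1+Q_t)^{\frac34}.
\end{equation}
Inserting this and the second bound in \eqref{Fbounds} into \eqref{energy}, we get
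\[
Q_t\le C_0M^2+C_1\varrho\,t^{\alpha-\frac12}(1+Q_t)^{\frac54},
\]
where we may assume $C_0\ge1$. The function $Q_t$ is continuous and $Q_0\le M^2$. If $c$ in \eqref{Tstar} is small enough, then
\[
C_1\varrho\,T_*^{\alpha-\frac12}(2+C_0M^2)^{\frac54}<1.
\]
Thus $Q_t$ cannot reach the value $C_0M^2+1$ on $[0,T_*]$. It follows that $v^n$ exists on this interval and satisfies \eqref{Qbound}.

By \eqref{nikn}, a subsequence converges to some $v$ strongly in $L^2\bH$, weakly in $L^2\bV$ and weakly-$*$ in $L^\infty\bH$. For $\phi\in\bigcup_n\bV_n$ we can pass to the limit in \eqref{veq}. Indeed, the quadratic term converges by strong convergence, and the other terms are continuous and affine in $v\in L^2\bV$ by \eqref{Zterms}. By \eqref{Fbounds} and density, $v$ satisfies \eqref{veq} for all $\phi\in\bV$ and almost every $t$. The right-hand side and $Y$ are continuous in $t$, and the scalar products $(\cdot,\cdot)_t$ are uniformly equivalent and depend continuously on $t$. Hence $v$ has a weakly continuous representative, for which \eqref{veq} holds at every time. The bound \eqref{Qbound} follows by lower semicontinuity. \qed

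\subsection{Uniqueness in two spatial dimensions, proof of Theorem \ref{thm:un}}

Let $Z+v^1$ and $Z+v^2$ be solutions with the same data. Put $v=v^1-v^2$ and $\cF=\cF(v^1)-\cF(v^2)$, and extend both by zero to negative times. They satisfy the assumptions of Lemma \ref{lem:energy} with $\bW=\bV$ and $Y=0$. By \eqref{Zterms},
\[
\|\cF\|_{\bV'}\lesssim\|\nabla v\|+\big(\|v^1\|_{L^4}+\|v^2\|_{L^4}\big)\|v\|_{L^4}.
\]
Ladyzhenskaya's inequality $\|v\|_{L^4}^2\lesssim\|v\|\,\|\nabla v\|$ shows that $\cF\in L^2\bV'$. Since
\[
\fb(v^1,v,v^1)-\fb(v^2,v,v^2)=-\fb(v,v^2,v),
\]
the same inequality and \eqref{Zterms} give
\[
\langle\cF,v\rangle\le-c\|\nabla v\|^2+C\big(1+\|\nabla v^2\|^2\big)\|v\|^2.
\]

Suppose that $v=0$ up to time $t_0\ge0$. Let $I=[t_0-L,t_0+L]\cap(-\infty,T']$ and $Q=Q(v;I)$. From now on constants may depend on $v^1$ and $v^2$, but not on $t_0$ or $L$. We have $\int_I\|\cF\|_{\bV'}\lesssim Q^{1/2}$, so \eqref{nik} gives $S+\nik v\lesssim Q^{1/2}$. Applying \eqref{energy} with $s<t_0$, we obtain
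\[
Q\le C\Big(L^{\alpha-\frac12}+\int_{I\cap[t_0,T']}\big(1+\|\nabla v^2\|^2\big)\,dt\Big)Q.
\]
The prefactor is less than $1$ for small $L$, uniformly in $t_0$. Hence $Q=0$. Finitely many such steps give $v=0$ on $[0,T']$. \qed

\subsection{Stability, proof of Corollary \ref{cor:st}}

Write $w^n=Z^n+v^n$. By \eqref{Qbound}, \eqref{Fbounds} and \eqref{nik}, the seminorms $\nik{v^n}$ are bounded. Along a subsequence, $v^n\to v$ strongly in $L^2\bH$ and weakly in $L^2\bV$. By \eqref{hardy}, $v^n/y\to v/y$ weakly in $L^2$. By Proposition \ref{prop:Z}, $Z^n\to Z$ pointwise with the uniform bounds (i). As $y^{1-2\beta}$ is integrable, $w^n$ converges to $w=Z+v$ in the stated weighted space.

Fix $\phi\in\cV$ and expand the quadratic term in \eqref{defE}.
\begin{itemize}
\item The term $\fb(Z^n,\phi,Z^n)$ converges by dominated convergence.
\item The term $\fb(v^n,\phi,v^n)$ converges because $v^n\to v$ strongly.
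\item In $\fb(Z^n,\phi,v^n)$, the factor $\nabla^{g^n}_{Z^n}\phi$ converges pointwise and boundedly.
\item In $\fb(v^n,\phi,Z^n)$, we pair the weakly convergent factor $v^n/y$ with the strongly convergent factor $yZ^n$.
\end{itemize}
The linear terms converge as well, and so does the Young integral. Thus $\cE_t(w;\phi)=(w_0,\phi)_0$ for almost every $t$. As in the proof of existence, $v$ has a weakly continuous representative for which $w$ is a solution. If $d=2$, Theorem \ref{thm:un} identifies the limit of every subsequence. \qed

\subsection{Optimality of the exponent, proof of Theorem \ref{thm:sh}}

Let $\mathsf J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, so that $[A_1,A_2]=-2\mathsf J$. For a smooth path $X$ put $E_t=\Phi_{X_t}$. We first show that
\[
\Psi_t=E_te^{\vartheta_t\mathsf J}
\]
for a suitable angle $\vartheta_t$ with $\vartheta_0=0$. For any angle, this linear map sends the disc onto $\Omega_t$. Its velocity field therefore has the correct normal component, and it is given by the traceless matrix
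\[
\dot EE^{-1}+\dot\vartheta E\mathsf JE^{-1}=\dot EE^{-1}+\dot\vartheta E^2\mathsf J.
\]
This field is the potential flow exactly when the matrix is symmetric. The antisymmetric part of $E^2\mathsf J$ is $\cosh(2|X|)\mathsf J$. Expanding the exponential gives
\[
\dot EE^{-1}=\dot X^kA_k+\tfrac12[X^kA_k,\dot X^lA_l]+\cdots,
\]
where the omitted terms are linear in $\dot X$ and vanish to second order at $X=0$. So the matrix is symmetric if and only if
\begin{equation}\label{angle}
\dot\vartheta=X^1\dot X^2-X^2\dot X^1+r(X)\cdot\dot X,
\end{equation}
where $r$ is a smooth function that vanishes to second order at $0$.

Identify $\R^2$ with $\mathbb C$ and put
\[
X^n_t=n^{-\frac12}\sum_{k=1}^n2^{-k}\big(e^{i4^kt}-1\big).
\]
Since $\sum_k2^{-k}\min(2,4^k|t-s|)\lesssim|t-s|^{1/2}$, we have $\|X^n\|_{C^{1/2}}\lesssim n^{-1/2}$. For this path, the first two terms of \eqref{angle} add up to
\[
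\frac1n\sum_{k,l=1}^n2^{k-l}\Big(\cos\big((4^k-4^l)t\big)-\cos(4^kt)\Big).
\]
The first cosine with $k=l$ contributes $1$ in total. The time integral of every other term is at most $Cn^{-1}2^{-k-l}$. Next, $\|r(X^n)\|_{C^{1/2}}\lesssim n^{-1}$, and
\[
\Big|\int_0^tr(X^n_s)e^{i4^ks}ds\Big|\lesssim2^{-k}\|r(X^n)\|_{C^{1/2}}.
\]
Hence the time integral of the last term of \eqref{angle} is at most $Cn^{-1/2}$. We conclude that $\vartheta^n_t\to t$ uniformly. Thus $\Psi^n_t\to e^{t\mathsf J}$ and $g^n_t\to I$ uniformly in $t$.

Suppose that a subsequence of $U^n$ converges to $U^0$ in $L^2_{\mathrm{loc}}((0,T')\times\Omega)$. Then $w^n$ converges in the same space to
\[
\tilde w_t(x)=e^{-t\mathsf J}U^0_t(e^{t\mathsf J}x).
\]
Pass to the limit in \eqref{defE} with compactly supported test fields, for which the boundary term vanishes. We find that $\tilde w$ solves the Navier--Stokes system in $(0,T')\times\Omega$.

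The vorticity $\omega$ of $U^0$ is smooth for $t>0$, and the vorticity of $\tilde w$ is $\tilde\omega_t(x)=\omega_t(e^{t\mathsf J}x)$. By rotation invariance of the equation for $\omega$,
\[
\partial_t\tilde\omega+\tilde w\cdot\nabla\tilde\omega-\Delta\tilde\omega=(\mathsf Jx\cdot\nabla\omega)\circ e^{t\mathsf J}.
\]
The left-hand side vanishes, so $\omega_t$ is radial for $0<t<T'$. Letting $t\to0$, we see that $w_0$ has radial vorticity, which is a contradiction. \qed

\appendix

\section{The heat equation on the half-line}

Let $a(t,x')$ be as in Section \ref{s:layer}, and set $a(t)=a(0)$ for $t<0$. It is bounded below by a positive constant and is $\alpha$-H\"older in $t$ with values in every $C^N(\Gamma)$. Put
\[
s(t,r)=\int_r^ta(r')\,dr',\qquad G(s,y)=(4\pi s)^{-\frac12}e^{-\frac{y^2}{4s}},\qquad\mathsf P(s,y)=\frac ys\,G(s,y).
\]
For fixed $x'$, the problem $(\partial_t-a\partial_y^2)\zeta=F$, $\zeta|_{t=0}=0$, $\zeta|_{y=0}=b$ is solved by
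\begin{equation}\label{duh}
\begin{aligned}
\zeta_t(y)={}&\int_0^t\mathsf P(s(t,r),y)\,a(r)b_r\,dr\\
&+\int_0^t\!\!\int_0^\infty\big[G(s(t,r),y-y')-G(s(t,r),y+y')\big]F_r(y')\,dy'dr.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:heat}
\begin{enumerate}[(a)]
\item Let $\tilde h_t=\int_0^ta\,dh$ and $\zeta_t(y)=\int_0^t\mathsf P(s(t,r),y)\,d\tilde h_r$. Then $\zeta_0=0$ and $(\partial_t-a\partial_y^2)\zeta=0$ for $y>0$, and
\[
\partial_y^l\zeta=O(y^{-\beta-l})\quad(l\ge0),\qquad|\zeta_t-\zeta_r|_N\lesssim\varrho|t-r|^{\alpha-\frac12}.
\]
If $X$ is smooth, then $\zeta$ is bounded with its tangential derivatives, has trace $\dot h$, and $\partial_y\zeta$ is square integrable in time and space.
\item Let $F=O(y^{-\beta-1})$ be a layer. Let $b_0=0$ and $[b]_{\alpha-\frac12;C^N}\lesssim\varrho$ for all $N$. Then \eqref{duh} satisfies
\[
\zeta-b=O(y^{1-\beta}),\qquad\partial_y\zeta=O(y^{-\beta}),\qquad|\zeta_t-\zeta_r|_N\lesssim\varrho|t-r|^\alpha.
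\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\varepsilon=t-r$. Then $s\simeq\varepsilon$, $|D^Ns|\lesssim\varepsilon$ and $|\partial_rD^Ns|\lesssim1$. Hence tangential derivatives do not change the Gaussian bounds of the kernels. In particular,
\[
|\partial_r^kD^N\partial_y^l\,\mathsf P(s(t,r),y)|\lesssim\varepsilon^{-1-k-\frac l2}e^{-cy^2/\varepsilon},\qquad k\in\{0,1\}.
\]
All estimates below therefore hold for the tangential derivatives as well.

We start with (b). Extend $b$ by zero to negative times. Since $\int_{-\infty}^t\mathsf P\,a\,dr=1$, the first term of \eqref{duh} equals
\[
b_t+\int_{-\infty}^t\mathsf P(s(t,r),y)\,a(r)(b_r-b_t)\,dr.
\]
The last integral tends to zero as $y\to0$. Its $y$-derivative is at most a constant times
\[
\varrho\int_0^\infty\varepsilon^{\alpha-2}e^{-cy^2/\varepsilon}d\varepsilon\lesssim\varrho y^{-\beta}.
\]
The kernel in the second term of \eqref{duh} is odd in $y'$. For $l\in\{0,1\}$, its $l$-th derivative in $y$ is therefore bounded by a multiple of
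\[
\varepsilon^{-\frac{1+l}2}\min\big(1,y'/\sqrt\varepsilon\big)\,e^{-c(y-y')^2/\varepsilon}.
\]
The integral of this bound against $(y')^{-\beta-1}$ is at most $C\varepsilon^{-l/2}(y+\sqrt\varepsilon)^{-\beta-1}$. For $l=0$ this is integrable in $\varepsilon\in(0,T)$ uniformly in $y$, so the second term of \eqref{duh} vanishes at $y=0$ by dominated convergence. For $l=1$ its integral in $\varepsilon$ is at most $Cy^{-\beta}$. This proves the first two bounds in (b).

For the third bound, let $\sqrt\varepsilon\le y\le y_0$. The equation gives
\begin{equation}\label{prim}
\int_y^{y_0}(\zeta_t-\zeta_r)\,dy'=\int_r^t\Big(a\partial_y\zeta(y_0)-a\partial_y\zeta(y)+\int_y^{y_0}F\,dy'\Big)dr',
\end{equation}
which is at most $C\varrho\varepsilon y^{-\beta}\le C\varrho\varepsilon^\alpha$. For $y'\le\min(\sqrt\varepsilon,y_0)$ we have
\[
|\zeta_t(y')-\zeta_r(y')|\lesssim|b_t-b_r|+\varrho(y')^{1-\beta}\lesssim\varrho\varepsilon^{\alpha-\frac12},
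\]
so this range also contributes at most $C\varrho\varepsilon^\alpha$.

To prove (a), note that $[\tilde h]_{\alpha;C^N}\lesssim\varrho$ by Young's inequality for integrals. Integration by parts gives
\[
\zeta_t(y)=\mathsf P(s(t,0),y)\,\tilde h_t+\int_0^t\partial_r\big[\mathsf P(s(t,r),y)\big](\tilde h_t-\tilde h_r)\,dr.
\]
Therefore
\[
|\partial_y^l\zeta|\lesssim\varrho\,t^{\alpha-1-\frac l2}e^{-cy^2/t}+\varrho\int_0^\infty\varepsilon^{\alpha-2-\frac l2}e^{-cy^2/\varepsilon}d\varepsilon\lesssim\varrho y^{-\beta-l}.
\]
For $y>0$ the kernel vanishes to infinite order at $r=t$, so $\zeta$ solves the equation. To estimate $|\zeta_t-\zeta_r|_N$, use \eqref{prim} with $F=0$ for $y\ge\sqrt\varepsilon$, and the bound $\zeta=O(y^{-\beta})$ for smaller $y$. Both contributions are at most $C\varrho\varepsilon^{(1-\beta)/2}=C\varrho\varepsilon^{\alpha-1/2}$.

Finally, if $X$ is smooth, then $\zeta$ is given by \eqref{duh} with $b=\dot h$ and $F=0$. The constant datum $\dot h_0$ produces $\dot h_0\operatorname{erfc}\big(y/(2\sqrt{s(t,0)})\big)$, which has the stated properties. The datum $\dot h-\dot h_0$ is covered by (b) with an exponent $\beta<\frac12$.
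\end{proof}

\section{A sewing estimate}

The following is an elementary version of Young's estimate on the Besov scale. See \cite{FrSe} for the general theory.

\begin{lemma}\label{lem:sew}
Let $E$ be a Banach space, $I$ an interval of length $L$, and $\alpha>\frac12$. For $A\in C^1(I;E')$ and $F\in L^\infty(I;E)$,
\[
\Big|\int_I\langle\dot A_r,F_r\rangle\,dr\Big|\le C_\alpha[A]_\alpha\big(L^\alpha\|F\|_\infty+L^{\alpha-\frac12}\nik F\big).
\]
\end{lemma}

\begin{proof}
Let $F^n$ be the step function obtained by averaging $F$ over the $2^n$ dyadic subintervals of $I$. Then $F^n\to F$ in $L^1$, and $|\int_I\langle\dot A,F^0\rangle|\le[A]_\alpha L^\alpha\|F\|_\infty$.

Put $\varepsilon=2^{-n-1}L$. On the two halves $I_-$ and $I_+$ of a dyadic interval of generation $n$, the function $F^{n+1}-F^n$ takes the constant values
\[
\mp\frac1{2\varepsilon}\int_{I_-}(F_{r+\varepsilon}-F_r)\,dr.
\]
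The increment of $A$ over either half is at most $[A]_\alpha\varepsilon^\alpha$. Summing over the intervals, we get
\[
\Big|\int_I\langle\dot A,F^{n+1}-F^n\rangle\Big|\le[A]_\alpha\,\varepsilon^{\alpha-\frac12}\nik F.
\]
Since $\alpha>\frac12$, these bounds are summable in $n$.
\end{proof}

\end{document}
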